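\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{plain}
\newtheorem*{thmI}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defn}[subsubsection]{Definition}

\begin{document}

\title[Singularities of Brill--Noether loci]{On singularities of
Brill--Noether loci of general $k$-gonal curves}
\author{Claude}
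\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the schemes on which the cohomology of a versal family of
vector bundles on the projective line jumps. Their local equations are
minors of block Hankel matrices. By attaching a lattice to each such
matrix, we prove that these minors form a Gr\"obner basis of a radical
ideal, in any characteristic.

It follows that all of these schemes are reduced. We compute their
tangent spaces, and we determine the singular locus of the closure of
every splitting stratum.

For a general curve $C$ of gonality $k$, we deduce that every
Brill--Noether scheme $W^r_d(C)$ is reduced. We find the singular loci
of $W^r_d(C)$ and of all the Brill--Noether splitting loci, as well as
the kernel of the Petri map of every line bundle on $C$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ over an
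algebraically closed field $K$. Let $\pi:C\to\PP^1$ be a cover of
degree $k\geq 2$, and let $A:=\pi^*\OO(1)$. In this introduction we
take $\pi$ to be general, and the characteristic to be zero or greater
than $k$. For $r\geq 0$ and $g-d+r>0$, let
$W^r_d(C)\subset\Pic^d(C)$ be the determinantal scheme of line bundles
$L$ with $h^0(L)\geq r+1$.

On a curve with general moduli, $W^r_d$ is reduced and its singular
locus is $W^{r+1}_d$, by the theorems of Griffiths--Harris and
Gieseker (\cite{gh,gi}; see also \cite{acgh}). On our curve $C$, the
scheme $W^r_d(C)$ may have several components, of different
dimensions. Its dimension was found by Pflueger and
Jensen--Ranganathan \cite{pf,jr}. H.~Larson \cite{la} and
Cook-Powell--Jensen \cite{cj} accounted for the components by means of
the splitting loci $W^e(C)$. Here $e=(e_1\leq\cdots\leq e_k)$, and
$W^e(C)$ consists of those $L$ for which $\pi_*L$ is a specialization
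of $\bigoplus\OO(e_i)$. Larson--Larson--Vogt \cite{llv} proved that
$W^e(C)$ is normal and Cohen--Macaulay. It is smooth where the
splitting type is exactly $e$, but it can be smooth at other points
too, and Coppens \cite{co} has obtained smoothness results at such
points, both for $W^e(C)$ and for $W^r_d(C)$.

As far as we know, two parts of the classical picture have been
missing: whether the scheme $W^r_d(C)$ is reduced, and exactly where
$W^r_d(C)$ and $W^e(C)$ are singular. We settle both questions
(Theorems \ref{curvemain} and \ref{singW}).

\begin{thmI}
\begin{enumerate}
\item The scheme $W^r_d(C)$ is reduced.
\item A point $L\in W^r_d(C)$ is singular if and only if either
$L\in W^{r+1}_d(C)$, or the numbers $p=h^0(L\otimes A^{-1})$ and
$q=h^1(L\otimes A)$ satisfy
$$p>0,\qquad q>0,\qquad p+q>g-d+2r+1-k\,.$$
\item Let $L\in W^e(C)$, with $\pi_*L\cong\bigoplus\OO(f_i)$ and
$f_1\leq\cdots\leq f_k$. Then $W^e(C)$ is smooth at $L$ if and only if
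$e$ is obtained by cutting $f$ into consecutive blocks, never between
equal entries, and replacing each block by the balanced sequence of
the same length and sum.
\end{enumerate}
\end{thmI}

We also compute the embedding dimension of $W^e(C)$ at every point
(Proposition \ref{excess}), and we give an explicit description of the
kernel of the Petri map of any $L$, which has dimension $pq$
(Proposition \ref{petri}). The smoothness assertions in (2) and (3),
and the resulting criterion for the Petri map to be injective, overlap
with \cite{co}.

The geometry of $C$ enters through a theorem of \cite{la}, which says
that the bundles $\pi_*L$ form a versal family on $\PP^1$. Our local
results hold for any versal family, in any characteristic. Assertion
(1) comes down to the minors of the matrices $(x_{i+(k-1)j})$. We show
that they form a Gr\"obner basis of a radical ideal (Theorem
\ref{groebner}). To do this, we read the rank of such a matrix from a
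lattice generated by one vector, using the presentation of
\cite[\S 4.2]{klmw}, and we follow the lattice as the variables are
introduced one at a time. This induction is an explicit instance of
Knutson's degeneration of Schubert patches \cite{kn}. Assertions (2)
and (3) come from a computation of tangent spaces.

The scheme $W^e(C)$ is defined by a sum of determinantal ideals, one
for each twist of $\pi_*L$. That the corresponding sum is radical in a
versal deformation was conjectured by Eisenbud--Schreyer \cite{es},
and the reducedness of $W^e(C)$ is known from \cite{llv}; our argument
recovers these statements. They do not imply (1), since $W^r_d(C)$ is
defined by only one of the summands. Generic smoothness does not imply
(1) either, since $W^r_d(C)$ need not be equidimensional and embedded
components have to be excluded. Gr\"obner bases of minors were found
by Conca \cite{con} for ordinary Hankel matrices, which is the case
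$k=2$. Nam \cite{nam} treated the ideal of all minors of a given size
in the full triangular array $(x_{i+(k-1)j})$. We need the minors of a
single rectangle in this array, whose zero set is in general
reducible.

In \S\ref{general}, we fix notation for splitting types and define the
degeneracy schemes. In \S\ref{hankel}, we prove the theorem on Hankel
minors. In \S\ref{local}, we deduce that the degeneracy schemes are
reduced, and we find their tangent spaces and the singular points of
splitting loci. In \S\ref{curves}, we return to the curve $C$.

\section{Splitting types and degeneracy schemes}\label{general}

This section collects the facts that we need about families of bundles
on $\PP^1$; see \cite[Chapter 14]{eh} and \cite{es} for background.
From now on, $K$ has arbitrary characteristic. We write
$\NN=\{0,1,2,\ldots\}$ and $a_+=\max(a,0)$.

\subsection{Splitting types}

A \emph{splitting type} is a finite weakly increasing sequence
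$e=(e_i)$ of integers, and $\OO(e):=\bigoplus\OO(e_i)$. Its rank and
degree are those of $\OO(e)$. It is \emph{balanced} if any two entries
differ by at most $1$. For $a\in\ZZ$, let $m_e(a)$ be the number of
entries equal to $a$, and let
$$h_e(a):=h^0(\OO(e)(-a-1))=\sum_i(e_i-a)_+\,.$$
If $\Delta\phi(a):=\phi(a-1)-2\phi(a)+\phi(a+1)$, then
$\Delta h_e=m_e$. Define
$$u(e):=h^1(\End\OO(e))=\sum_{i,j}(e_j-e_i-1)_+
=\sum_a m_e(a)\,h_e(a+1)\,.$$
Thus $u(e)=0$ exactly when $e$ is balanced. Two types $e,f$ have the
same rank and degree if and only if $h_f-h_e$ has finite support. We
write $f\leq e$ if in addition $h_f\geq h_e$. For given rank and
degree, the balanced type is the largest.

\begin{lem}\label{udiff}
If $\delta=h_f-h_e$ has finite support, then
$$u(f)-u(e)=\sum_a\delta(a)\,\bigl(m_f(a-1)+m_e(a+1)\bigr)\,.$$
\end{lem}

\begin{proof}
Since $m_f-m_e=\Delta\delta$, we have
$$u(f)-u(e)=\sum_a m_f(a)\,\delta(a+1)
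+\sum_a\Delta\delta(a)\,h_e(a+1)\,.$$
Summation by parts turns the last sum into
$\sum_a\delta(a)\,m_e(a+1)$.
\end{proof}

\subsection{Versal families}\label{versal}

Let $\BB$ be the stack of vector bundles on $\PP^1$ of rank $k\geq2$
and of a fixed degree. It is smooth. The point $\OO(e)$ has
codimension $u(e)$, and its closure consists of the $\OO(f)$ with
$f\leq e$.

Let $S$ be a smooth variety, and let $\EE$ be a bundle on
$S\times\PP^1$ whose fibers $\EE_s$ have this rank and degree. For
$s\in S$, let
$$\kappa_s:T_sS\to H^1(\End\EE_s)$$
be the Kodaira--Spencer map. We call $\EE$ \emph{versal} if every
$\kappa_s$ is surjective. Equivalently, the classifying morphism
$S\to\BB$ is smooth.

Locally on $S$, the cohomology of $\EE(-a-1)$ along $\PP^1$ is
computed, compatibly with base change, by a map
$\Phi_a:\OO_S^Q\to\OO_S^P$. For $\nu\in\NN$, the minors of $\Phi_a$ of
size $Q-\nu+1$ vanish at $s$ if and only if
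$h^0(\EE_s(-a-1))\geq\nu$. They generate a Fitting ideal of the first
direct image of $\EE(-a-1)$, so the ideal does not depend on the
choice of $\Phi_a$.

\begin{defn}
For a function $\nu:\ZZ\to\NN$, the \emph{degeneracy scheme}
$Z_\nu\subset S$ is defined by the sum over $a\in\ZZ$ of the ideals
expressing $h^0(\EE_s(-a-1))\geq\nu(a)$. If $e$ is a type of the given
rank and degree, the \emph{splitting locus} $Z^e$ is $Z_\nu$ for
$\nu=h_e$.
\end{defn}

Fitting ideals commute with base change, so $Z_\nu$ is the inverse
image of a closed substack $\mathcal Z_\nu\subset\BB$. The points of
$Z^e$ are those of type $f\leq e$. If $\EE$ is versal, then $Z^e$ is
empty or of pure codimension $u(e)$, and the points of type $e$ are
dense in it.

\section{Lattices and Hankel matrices}\label{hankel}

Set $c:=k-1$, and fix $n\geq1$. For positive integers $P,Q$ with
$P+c(Q-1)=n$, consider the $P\times Q$ matrix
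$$H_{P,Q}:=(x_{i+cj})_{\,0\leq i<P,\ 0\leq j<Q}=
\begin{pmatrix}
x_0&x_c&\cdots&x_{c(Q-1)}\\
x_1&x_{c+1}&\cdots&x_{c(Q-1)+1}\\
\vdots&\vdots&&\vdots\\
x_{P-1}&x_{P-1+c}&\cdots&x_{n-1}
\end{pmatrix}.$$
We order monomials lexicographically, with $x_{n-1}>\cdots>x_0$. In
any square submatrix, the largest variable occurs only in the lower
right corner. Hence the minor with rows $i_1<\cdots<i_\rho$ and
columns $j_1<\cdots<j_\rho$ has the square-free initial monomial
$x_{i_1+cj_1}\cdots x_{i_\rho+cj_\rho}$. We call the set
$\{i_1+cj_1,\ldots,i_\rho+cj_\rho\}$ a \emph{$\rho$-diagonal} of
$H_{P,Q}$.

\subsection{The lattice of a sequence}

Let $V$ be the $K$-vector space with basis $b_m$, $m\in\ZZ$. We make
it a free $K[t,t^{-1}]$-module of rank $k$ by setting $tb_m=b_{m+k}$.
The \emph{degree} of a non-zero vector is the largest $m$ such that
$b_m$ occurs in it. Let $V_{\leq l}:=\Span(b_m\mid m\leq l)$.

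The formula $\iota(a):=a+1+\lfloor a/c\rfloor$ defines the increasing
bijection $\ZZ\to\ZZ\setminus k\ZZ$ with $\iota(0)=1$. Put
$\epsilon_a:=b_{\iota(a)}$, so that $t\epsilon_a=\epsilon_{a+c}$.

\begin{defn}
For $l\geq0$ and $x=(x_0,\ldots,x_{l-1})\in K^l$, let
$$v(x):=b_0+\sum_{a=0}^{l-1}x_{l-1-a}\,\epsilon_a\,,\qquad
\Lambda(x):=K[t]\,v(x)\oplus\Span(\epsilon_a\mid a\geq l)\,.$$
Let $D(x)\subset\NN$ be the set of degrees of the non-zero vectors of
$\Lambda(x)$.
\end{defn}

Each $\Lambda(x)$ is a $K[t]$-submodule of $V$
(cf.~\cite[\S 4.2]{klmw}). The number of elements of $D(x)$ which are
at most $m$ is $\dim(\Lambda(x)\cap V_{\leq m})$. For the empty
sequence, $D(x)=\NN$.

\begin{lem}\label{kernel}
Let $x\in K^n$. The number of elements of $D(x)$ which are at most
$k(Q-1)$ equals $\dim\ker H_{P,Q}(x)$.
\end{lem}

\begin{proof}
Consider a vector $\phi\,v(x)+w$, where $\phi=\sum\phi_jt^j$ and
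$w\in\Span(\epsilon_a\mid a\geq n)$. It lies in $V_{\leq k(Q-1)}$ if
and only if $\phi_j=0$ for $j\geq Q$, and its coefficient at
$\epsilon_a$ vanishes for all $a\geq c(Q-1)$. The conditions with
$a\geq n$ determine $w$ from $\phi$. The remaining values are
$a=n-1-i$ with $0\leq i<P$, and for these the coefficient is
$\sum_j\phi_j\,x_{i+cj}$.
\end{proof}

\subsection{Adjoining a variable}

For $y\in K$, let $\gamma(y)$ be the $K[t,t^{-1}]$-linear automorphism
of $V$ given by $b_0\mapsto b_0+y\epsilon_0$ and
$\epsilon_a\mapsto\epsilon_{a+1}$. Then
$$\Lambda(x,y)=\gamma(y)\,\Lambda(x)\,,$$
where $(x,y)$ is the sequence $x$ followed by $y$. In the basis
$(b_m)$, the map $\gamma(y)$ is given by
$$b_{m-1}\mapsto b_{m+1}\,,\qquad b_m\mapsto b_m+y\,b_{m+1}
\qquad(m\in k\ZZ)\,,\leqno(*)$$
and $b_i\mapsto b_{i+1}$ for all other $i$. In particular,
$\gamma(y)V_{\leq i}=V_{\leq i+1}$ unless $i\equiv-1\pmod k$.

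\begin{defn}
Let $D\subset\NN$. An element $m\in D$ is \emph{waiting} if
$m\in k\ZZ$ and $m-1\notin D$. Let $D^*$ be obtained from $D$ by
keeping the waiting elements and adding $1$ to all the others.
\end{defn}

Note that the passage from $D$ to $D^*$ is an increasing bijection.

\begin{lem}\label{forced}
If $D(x)$ has a waiting element, then $D(x,y)=D(x)^*$ for some
$y\in K$.
\end{lem}

\begin{proof}
If $i\not\equiv0,-1\pmod k$, then for any $y$ we have $i\in D(x)$ if
and only if $i+1\in D(x,y)$. For $m\in k\ZZ$, let $G_m\subset K^2$ be
the space of $(\alpha,\beta)$ such that
$$\alpha\, b_{m-1}+\beta\, b_m\in\Lambda(x)+V_{\leq m-2}\,.$$
The map $\gamma(y)$ carries $V_{\leq m}$ and $V_{\leq m-2}$ onto
$V_{\leq m+1}$ and $V_{\leq m-1}$. Hence $\dim G_m$ is the cardinality
of both $D(x)\cap\{m-1,m\}$ and $D(x,y)\cap\{m,m+1\}$. If this number
is $0$ or $2$, then $D(x,y)$ and $D(x)^*$ agree on $\{m,m+1\}$.

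Multiplication by $t$ shows that $G_m\subset G_{m+k}$, so all the
one-dimensional $G_m$ are equal. Since there is a waiting element,
this common line is spanned by a vector $(\alpha,1)$. Thus $m$ is
waiting whenever $\dim G_m=1$. Take $y=-\alpha$. By $(*)$, the map
$\gamma(y)$ sends $\alpha b_{m-1}+b_m$ to $b_m$. So
$D(x,y)\cap\{m,m+1\}=\{m\}$ for each such $m$, as required.
\end{proof}

\begin{lem}\label{free}
Let $x\in K^l$. There is a polynomial map $K\to K^l$,
$\eta\mapsto x(\eta)$, with $x(0)=x$, such that
$$D(x(\eta),-\eta^{-1})=D(x)+1\quad\text{for all }\eta\neq0\,.$$
\end{lem}

\begin{proof}
Let $\sigma(\eta)$ be the automorphism of $V$ which sends $b_{m-1}$ to
$b_{m-1}+\eta b_m$ for $m\in k\ZZ$, and fixes the other basis vectors.
It commutes with $t$. By $(*)$, the composite
$\gamma(-\eta^{-1})\,\sigma(\eta)$ is given by
$$b_{m-1}\mapsto\eta\, b_m\,,\qquad b_m\mapsto b_m-\eta^{-1}b_{m+1}
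\qquad(m\in k\ZZ)\,,$$
and $b_i\mapsto b_{i+1}$ otherwise. It therefore raises the degree of
every non-zero vector by exactly $1$. So it suffices to find $x(\eta)$
with $\sigma(\eta)\Lambda(x)=\Lambda(x(\eta))$.

Let $U:=\Span(b_i\mid i\geq\iota(l))$. If $kj\geq\iota(l)$, then
$t^jv(x)-b_{kj}$ lies in $\Span(\epsilon_a\mid a\geq l)$. Hence
$\Lambda(x)=K[t]v(x)+U$ for every $x\in K^l$. We have
$\sigma(\eta)U=U$. Writing $v(x)=b_0+w$, we also have
$$\sigma(\eta)\,v(x)=(1+\eta\psi)\,b_0+w$$
for some $\psi\in tK[t]$ independent of $\eta$. Now $t$ is nilpotent
on $\Span(b_i\mid i\geq0)/U$. On this space $1+\eta\psi$ has an
inverse $\theta=\sum_{j=0}^{j_0}(-\eta\psi)^j$, for $j_0\gg0$. Thus
$$\sigma(\eta)\Lambda(x)=K[t]\,(b_0+\theta w)+U\,.$$
Modulo $U$, the vector $\theta w$ is a combination of
$\epsilon_0,\ldots,\epsilon_{l-1}$, with coefficients polynomial in
$\eta$. These coefficients define $x(\eta)$.
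\end{proof}

\subsection{Initial monomials}

Fix a subset $\Omega\subset\{0,\ldots,n-1\}$. Define sets
$D_0,\ldots,D_n$ by $D_0=\NN$ and
$$D_{l+1}=\begin{cases}D_l+1&\text{if }l\in\Omega\,,\\
D_l^*&\text{if }l\notin\Omega\,.\end{cases}$$

\begin{prop}\label{nonvanish}
Let $0\leq l\leq n$, and let $F\in K[x_0,\ldots,x_{l-1}]$ be a
non-zero polynomial whose initial monomial involves only variables
$x_a$ with $a\in\Omega$. Then there is $x\in K^l$ with $D(x)=D_l$ and
$F(x)\neq0$.
\end{prop}

\begin{proof}
For $l=0$, the polynomial is a non-zero constant. To pass from $l$ to
$l+1$, let $N$ be the degree of $F$ in $x_l$, and let $F_0$ be the
coefficient of $x_l^N$. The initial monomial of $F$ is $x_l^N$ times
that of $F_0$. By induction, there is $x\in K^l$ with $D(x)=D_l$ and
$F_0(x)\neq0$.

Suppose $D_{l+1}\neq D_l+1$. Then $l\notin\Omega$, so $F=F_0$, and
$D_l$ has a waiting element. The point $(x,y)$ of Lemma \ref{forced}
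has the required properties.

Suppose $D_{l+1}=D_l+1$, and take $x(\eta)$ as in Lemma \ref{free}.
Then $(-\eta)^NF(x(\eta),-\eta^{-1})$ is a polynomial in $\eta$, with
value $F_0(x)\neq0$ at $\eta=0$. Hence $(x(\eta),-\eta^{-1})$ has the
required properties for some $\eta\neq0$.
\end{proof}

Let $d_0(l)<d_1(l)<\cdots$ be the elements of $D_l$. Then $d_p(0)=p$,
and $d_p(l+1)-d_p(l)$ is $0$ or $1$. We say that $d_p$ \emph{leaves
$m$ at step $l$} if $d_p(l)=m$ and $d_p(l+1)=m+1$.

\begin{lem}\label{chain}
Suppose that $j\geq p$ and that $d_p$ leaves $kj$ at step $l$. Put
$\rho=j-p+1$. Then there are integers
$$0\leq i_1<\cdots<i_\rho\leq l-cj\,,\qquad
0\leq j_1<\cdots<j_\rho\leq j\,,$$
such that $i_1+cj_1,\ldots,i_\rho+cj_\rho$ all lie in $\Omega$.
\end{lem}

\begin{proof}
We use induction on $l$.

First let $l\in\Omega$. We have $kj=d_p(l)\leq p+l\leq j+l$, so
$l-cj\geq0$. Set $(i_\rho,j_\rho)=(l-cj,j)$. If $j=p$, we are done. If
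$j>p$, then $d_p(0)\leq k(j-1)$, so $d_p$ leaves $k(j-1)$ at some step
$l'\leq l-k$. Since $l'-c(j-1)<l-cj$, the induction hypothesis
supplies the first $\rho-1$ pairs.

Now let $l\notin\Omega$. Then $kj$ is not waiting in $D_l$, so $p\geq1$
and $d_{p-1}(l)=kj-1$. We have $d_{p-1}(0)\leq k(j-1)<kj-1$. Hence
$d_{p-1}$ leaves $k(j-1)$ at some step $l'\leq l-c$. Since
$l'-c(j-1)\leq l-cj$, the induction hypothesis for $(p-1,j-1)$
supplies all $\rho$ pairs.
\end{proof}

\begin{cor}\label{lowrank}
Let $1\leq\rho\leq\min(P,Q)$, and suppose that $\Omega$ contains no
$\rho$-diagonal of $H_{P,Q}$. If $x\in K^n$ and $D(x)=D_n$, then
$H_{P,Q}(x)$ has rank less than $\rho$.
\end{cor}

\begin{proof}
Put $j=Q-1$ and $p=Q-\rho$. If $d_p(n)>kj$, then $d_p$ leaves $kj$ at
a step $l\leq n-1$. As $l-cj\leq P-1$, Lemma \ref{chain} gives a
$\rho$-diagonal inside $\Omega$. Therefore $d_p(n)\leq kj$, and by
Lemma \ref{kernel} the kernel of $H_{P,Q}(x)$ has dimension at least
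$p+1=Q-\rho+1$.
\end{proof}

Combining the last result with Proposition \ref{nonvanish}, we arrive
at:

\begin{thm}\label{groebner}
Take any set of triples $(P,Q,\rho)$ with $P+c(Q-1)=n$ and
$1\leq\rho\leq\min(P,Q)$. Let $I\subset K[x_0,\ldots,x_{n-1}]$ be
generated by the $\rho\times\rho$ minors of $H_{P,Q}$, for all of these
triples. Then $I$ is radical, and the minors form a Gr\"obner basis of
$I$.
\end{thm}

\begin{proof}
Let $0\neq F\in\sqrt I$, and let $\Omega$ be the set of indices of the
variables in the initial monomial of $F$. By Proposition
\ref{nonvanish}, there is $x$ with $D(x)=D_n$ and $F(x)\neq0$. This
point is not a zero of $I$. By Corollary \ref{lowrank}, the set
$\Omega$ contains a $\rho$-diagonal of $H_{P,Q}$ for one of the given
triples. So the initial monomial of $F$ is divisible by that of one of
our minors. Hence the minors form a Gr\"obner basis of $\sqrt I$, and
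in particular they generate $\sqrt I$.
\end{proof}

\section{The degeneracy schemes $Z_\nu$}\label{local}

Throughout this section, $\EE$ is a family on $S\times\PP^1$ as in
\S\ref{versal}.

\subsection{Reducedness}

Choose $M\geq1$ so that $N:=\deg\EE_s+cM\geq0$. Consider the universal
family of extensions
$$0\to\OO(-M)^c\to E\to\OO(N)\to0$$
over the affine space $S_M:=\Ext^1(\OO(N),\OO(-M)^c)$, of dimension
$n=c(M+N-1)$.

\begin{lem}\label{cover}
The morphisms $S_M\to\BB$ are smooth, and their images cover $\BB$.
\end{lem}

\begin{proof}
At the origin the bundle has type $f=(-M,\ldots,-M,N)$, and the
Kodaira--Spencer map is an isomorphism. The set where $S_M\to\BB$ is
smooth is open and stable under scaling, so it is all of $S_M$. The
image is then open, and so contains every $e\geq f$.

Given $e$, take $M\geq-e_1$. For $a\leq-M$ we have $h_e(a)=h_f(a)$,
and $h_e(-M)=N+M$. From there on, $h_e$ drops by at least $1$ at each
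step until it vanishes. Hence $h_e(a)\leq(N-a)_+=h_f(a)$ for
$a\geq-M$, and $e\geq f$.
\end{proof}

By Serre duality, a point of $S_M$ is a $c$-tuple of linear forms
$\xi_0,\ldots,\xi_{c-1}$ on the polynomials of degree at most $M+N-2$
in an affine coordinate $z$. We use the coordinates
$x_{i+cl}:=\xi_i(z^l)$, where $0\leq i<c$. For $-N\leq b\leq M-2$, the
cohomology of $E(b)$ is computed by the connecting map
$$H^0(\OO(N+b))\to H^1(\OO(b-M))^c=\bigl(H^0(\OO(M-b-2))^*\bigr)^c\,.$$
The $i$-th component of the image of $z^j$ takes the value
$\xi_i(z^{l+j})=x_{(i+cl)+cj}$ on $z^l$. So the matrix of this map is
$H_{P,Q}$, with $P=c(M-b-1)$ and $Q=N+b+1$. Note that $P+c(Q-1)=n$ for
every such $b$. For the other values of $b$, the first direct image of
$E(b)$ is locally free on $S_M$, and each of its Fitting ideals is zero
or the unit ideal.

It follows that the ideal of $Z_\nu\subset S_M$ is the zero ideal, the
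unit ideal, or one of the ideals of Theorem \ref{groebner}. By Lemma
\ref{cover}, the stack $\mathcal Z_\nu$ is reduced. Reducedness is
preserved by smooth pull-back, so we have proved:

\begin{thm}\label{reduced}
If $\EE$ is versal, then $Z_\nu$ is reduced for every function
$\nu:\ZZ\to\NN$.
\end{thm}

\subsection{Tangent spaces}

Let $s\in Z_\nu$, and fix an isomorphism $\EE_s\cong\OO(f)$. Then
$$H^1(\End\EE_s)=\bigoplus_{f_j-f_i\geq2}\Ext^1(\OO(f_j),\OO(f_i))\,,$$
and the summand indexed by $(i,j)$ has dimension $f_j-f_i-1$.

\begin{lem}\label{cup}
For $a\in\ZZ$, the kernel of the cup product
$$H^1(\End\EE_s)\to\Hom\bigl(H^0(\EE_s(-a-1)),H^1(\EE_s(-a-1))\bigr)$$
is the sum of the summands $(i,j)$ which do not satisfy $f_i<a<f_j$.
\end{lem}

\begin{proof}
The map is the direct sum of the maps
$$\Ext^1(\OO(f_j),\OO(f_i))\to
\Hom\bigl(H^0(\OO(f_j-a-1)),H^1(\OO(f_i-a-1))\bigr)\,.$$
The target vanishes unless $f_i<a<f_j$. In that case the map is dual
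to the multiplication of binary forms of degrees $f_j-a-1$ and
$a-f_i-1$. Multiplication is surjective, so the map is injective.
\end{proof}

Call an integer $a$ \emph{tight} if $h_f(a)=\nu(a)$. Let
$\TT\subset H^1(\End\EE_s)$ be the sum of the summands $(i,j)$ such
that no tight integer lies strictly between $f_i$ and $f_j$.

\begin{prop}\label{tangent}
For any family $\EE$, we have $T_sZ_\nu=\kappa_s^{-1}(\TT)$.
\end{prop}

\begin{proof}
Near $s$, choose the matrix $\Phi_a$ of \S\ref{versal} so that it
vanishes at $s$. It then has $h_f(a)$ columns. Its derivative along
$\xi\in T_sS$ is, up to sign, the cup product with $\kappa_s(\xi)$
(cf.~\cite[Chapter IV, \S4]{acgh}). The equations of $Z_\nu$ are the
minors of size $h_f(a)-\nu(a)+1$. If $a$ is not tight, they have no
linear terms. If $a$ is tight, they are the entries of $\Phi_a$, and
we apply Lemma \ref{cup}.
\end{proof}

\subsection{The singular locus of $Z^e$}

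Let now $\EE$ be versal, and let $s\in Z^e$ have type $f$. Put
$\delta:=h_f-h_e\geq0$, so that the tight integers are the zeros of
$\delta$.

\begin{defn}
An \emph{arch} is an interval of integers $I=[a,b]$, with $b-a\geq2$,
such that $\delta(a)=\delta(b)=0$ and $\delta(x)>0$ for $a<x<b$. For an
arch $I$, let $f_I$ consist of the entries of $f$ lying in $I$. Let
$e_I$ consist of the entries of $e$ lying in $I$, together with
$\delta(a-1)$ further entries equal to $a$ and $\delta(b+1)$ further
entries equal to $b$.
\end{defn}

Two distinct arches are disjoint or share one endpoint. The further
entries of $e_I$ occur only at a shared endpoint.

\begin{prop}\label{excess}
We have
$$\dim T_sZ^e-\dim Z^e=\sum_{I}u(e_I)\ +
\sum_{b\,:\,\delta(b)=0}\delta(b-1)\,\delta(b+1)\,,$$
where $I$ runs over the arches.
\end{prop}

\begin{proof}
Suppose $f_j-f_i\geq2$. No zero of $\delta$ lies strictly between
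$f_i$ and $f_j$ if and only if they belong to a common arch, and this
arch is unique. Hence $\dim\TT=\sum_Iu(f_I)$. By Proposition
\ref{tangent}, the tangent space has codimension $u(f)-\sum_Iu(f_I)$.
The left side of our formula is therefore
$$\sum_Iu(f_I)-\bigl(u(f)-u(e)\bigr)\,.\leqno(\dagger)$$

Fix an arch $I=[a,b]$. Let $\delta_I$ equal $\delta$ on $I$ and $0$
elsewhere. From $m_f-m_e=\Delta\delta$ and the definition of $e_I$, we
get $m_{f_I}-m_{e_I}=\Delta\delta_I$. So $h_{f_I}-h_{e_I}$ and
$\delta_I$ have the same second difference. Both vanish at large
integers, hence they are equal. Lemma \ref{udiff} now gives
$$u(f_I)-u(e_I)=\sum_{a<x<b}\delta(x)\bigl(m_f(x-1)+m_e(x+1)\bigr)
+\delta(b-1)\,\delta(b+1)\,.$$
Add these equations over all arches. By Lemma \ref{udiff} again, the
sums over $x$ add up to $u(f)-u(e)$. Substituting in $(\dagger)$ gives
the result.
\end{proof}

\begin{thm}\label{smooth}
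The following are equivalent:
\begin{enumerate}
\item $Z^e$ is smooth at $s$.
\item The arches are pairwise disjoint, and no arch contains two
entries of $e$ which differ by more than $1$.
\item The type $e$ is obtained by cutting $f$ into consecutive blocks,
never between equal entries, and replacing each block by the balanced
type of the same rank and degree.
\end{enumerate}
\end{thm}

\begin{proof}
All terms in Proposition \ref{excess} are non-negative. The second sum
vanishes exactly when the arches are disjoint, and then $e_I$ is just
the part of $e$ lying in $I$. This proves that (1) and (2) are
equivalent.

Assume (2). For each arch, $e_I$ is balanced, of the same rank and
degree as $f_I$. At an integer in no arch, $m_f-m_e=\Delta\delta$
vanishes. So (3) holds, with the $f_I$ and the remaining groups of
equal entries as blocks.

Assume (3). Let $J$ run over the intervals spanned by the blocks of
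$f$. They are disjoint, and each balanced block of $e$ lies in the
corresponding $J$. The contribution of a block to $\delta$ vanishes
outside the interior of $J$. Hence every arch lies in one $J$, and so
satisfies the condition on the entries of $e$. Suppose two arches
share an endpoint $b$. Then they lie in the same $J$. Each arch has an
interior point with $\Delta\delta<0$, namely the first point where
$\delta$ attains its maximum on the arch. Such a point is an entry of
$e$, because $m_e=m_f-\Delta\delta$. Thus $J$ contains entries of $e$
on both sides of $b$, which is impossible for a balanced block.
\end{proof}

\begin{rem}
Take $e=(0,0,3)$. Then $Z^e$ is smooth at the points of types
$(-1,1,3)$ and $(-2,2,3)$, and singular at those of types $(-3,3,3)$
and $(-1,0,4)$. For $e=(-1,-1,1,1)$ and $f=(-2,0,0,2)$, the arches are
$[-2,0]$ and $[0,2]$. Here the only contribution in Proposition
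\ref{excess} comes from the shared endpoint, and it equals $1$.
\end{rem}

\section{Application to Brill--Noether Loci}\label{curves}

\subsection{Versal covers}

Let $\pi:C\to\PP^1$ be a cover of degree $k\geq2$, with $C$ smooth and
connected of genus $g$, and let $A=\pi^*\OO(1)$. Take $S=\Pic^d(C)$,
and let $\EE$ be the direct image on $S\times\PP^1$ of a Poincar\'e
bundle. We call $\pi$ a \emph{versal cover} if $\EE$ is versal for
every $d$.

The splitting locus $W^e(C)$ is by definition $Z^e$. The scheme
$W^r_d(C)$ is defined by a Fitting ideal of the first direct image of
the Poincar\'e bundle \cite[Chapter IV, \S3]{acgh}. Since $\pi$ is
finite, it equals $Z_\nu$ with $\nu(-1)=r+1$ and $\nu(a)=0$ for
$a\neq-1$.

We use the following result of H.~Larson \cite[Theorem 1.2]{la}.

\begin{thm}\label{larson}
Suppose that the characteristic is zero or greater than $k$, and that
$\pi$ is a general cover of degree $k$ and genus $g$. For every type
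$e$, the open subscheme of $W^e(C)$ on which $\pi_*L\cong\OO(e)$ is
empty or smooth of pure dimension $g-u(e)$.
\end{thm}

By Proposition \ref{tangent}, the tangent space to this subscheme at
$L$ is $\ker\kappa_L$. The target of $\kappa_L$ has dimension $u(e)$,
so $\kappa_L$ is surjective. Thus a general cover is versal. From
Theorems \ref{reduced} and \ref{smooth} we conclude:

\begin{thm}\label{curvemain}
Let $\pi$ be a versal cover, for instance a general cover in
characteristic zero or greater than $k$.
\begin{enumerate}
\item The schemes $W^r_d(C)$ and $W^e(C)$ are reduced, for all $r$,
$d$ and $e$.
\item Let $L\in W^e(C)$, with $\pi_*L\cong\OO(f)$. Then $W^e(C)$ is
smooth at $L$ if and only if $e$ and $f$ satisfy condition (3) of
Theorem \ref{smooth}. Its embedding dimension at $L$ is given by
Proposition \ref{excess}.
\end{enumerate}
\end{thm}

\subsection{The Petri map}

For the rest of the paper, $\pi$ is a versal cover. Let $L$ be a line
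bundle with $\pi_*L\cong\OO(f)$. Write $h^0=h^0(L)$ and $h^1=h^1(L)$.
Let $\alpha$, $\beta$ and $\ell$ be the numbers of entries of $f$
which are greater than $-1$, less than $-1$, and equal to $-1$,
respectively. Then
$$p:=h^0(L\otimes A^{-1})=h^0-\alpha\,,\qquad
q:=h^1(L\otimes A)=h^1-\beta\,,$$
and $\ell=p+q+k-h^0-h^1$. Writing $f_j-f_i-1$ as
$(f_j+1)+(-f_i-1)-1$, we find
$$\sum_{f_i<-1<f_j}(f_j-f_i-1)=\beta h^0+\alpha h^1-\alpha\beta
=h^0h^1-pq\,.\leqno(\ddagger)$$
Let $z_0,z_1\in H^0(A)$ be the pull-backs of the homogeneous
coordinates of $\PP^1$.

\begin{prop}\label{petri}
The kernel of the Petri map
$$H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C)$$
has dimension $pq$. It is the isomorphic image of
$H^0(L\otimes A^{-1})\otimes H^0(\omega_C\otimes L^{-1}\otimes A^{-1})$
under
$$s\otimes s'\mapsto z_0s\otimes z_1s'-z_1s\otimes z_0s'\,.$$
\end{prop}

\begin{proof}
The transpose of the Petri map is the cup product
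$H^1(\OO_C)\to\Hom(H^0(L),H^1(L))$. This is the surjection $\kappa_L$
followed by the map of Lemma \ref{cup} for $a=-1$. By $(\ddagger)$,
its rank is $h^0h^1-pq$.

The displayed map takes values in the kernel, and its source has
dimension $pq$. Split $\pi_*L$ and $\pi_*(\omega_C\otimes L^{-1})$
into line bundles. On each pair of summands, the map is multiplication
of bihomogeneous forms by the equation of the diagonal in
$\PP^1\times\PP^1$. Hence it is injective.
\end{proof}

\subsection{The singular locus of $W^r_d(C)$}

Assume $r\geq0$ and $g-d+r>0$, so that $W^r_d(C)\neq\Pic^d(C)$. Set
$$n_0:=g-d+2r+1-k\,.$$
If $h^0(L)=r+1$, then $h^1(L)=g-d+r$ and $\ell=p+q-n_0$.

\begin{thm}\label{singW}
A point $L\in W^r_d(C)$ is singular if and only if either
$L\in W^{r+1}_d(C)$, or $p>0$, $q>0$ and $p+q>n_0$.
\end{thm}

\begin{proof}
If $h^0>r+1$, then by Proposition \ref{tangent} the tangent space is
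all of $T_L\Pic^d(C)$, and $L$ is singular. Suppose $h^0=r+1$. By
Proposition \ref{tangent} and $(\ddagger)$, the tangent space has
codimension $h^0h^1-pq$. We must show that $L$ is a smooth point if
and only if $pq=0$ or $\ell=0$.

If $pq=0$, then $W^r_d(C)$ is defined near $L$ by $h^0h^1$ equations
with independent differentials, so it is smooth.

If $\ell=0$, form $e$ by balancing separately the entries of $f$ below
$-1$ and those above $-1$. Then $f\leq e$, and $e$ has the same
$h^0,h^1,\alpha,\beta$ as $f$. By $(\ddagger)$, $u(e)=h^0h^1-pq$. So
$W^e(C)\subset W^r_d(C)$ passes through $L$ and has the dimension of
the tangent space. Hence $L$ is a smooth point.

Conversely, let $L$ be a smooth point with $pq>0$. Let $L'$ be a
general point of the component through $L$. Denote its type by $e$,
and its invariants by $p',q',\ell'$. By semicontinuity,
$h^0(L')=r+1$, $p'\leq p$ and $q'\leq q$. The tangent spaces at $L$
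and $L'$ have the same dimension, so $p'q'=pq$. Therefore $p'=p$,
$q'=q$ and $\ell'=\ell$. Our component lies in $W^e(C)$, which lies in
$W^r_d(C)$, so its codimension is $u(e)$. In the sum defining $u(e)$,
the pairs with one entry equal to $-1$ contribute $\ell(p+q)$. Using
$(\ddagger)$ for $e$, we get
$$h^0h^1-pq=u(e)\geq h^0h^1-pq+\ell(p+q)\,,$$
and so $\ell=0$.
\end{proof}

The answer takes two different geometric forms, according to the sign
of $n_0$.

\begin{cor}
Let $L\in W^r_d(C)\setminus W^{r+1}_d(C)$.
\begin{enumerate}
\item If $k>g-d+2r$, then $L$ is a singular point of $W^r_d(C)$ if and
only if its Petri map is not injective.
\item If $k\leq g-d+2r$, then $L$ is a singular point of $W^r_d(C)$ if
and only if it lies on at least two irreducible components.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Here $n_0\leq0$, so the condition of Theorem \ref{singW} reduces to
$pq>0$. Now use Proposition \ref{petri}.

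(2) A point on two components is singular. Conversely, let $L$ be
singular, so that $p$, $q$, $\ell$ and $n_0$ are all positive.
Consider the pairs $(p',q')$ with
$$0\leq p'\leq p\,,\qquad 0\leq q'\leq q\,,\qquad p'+q'=n_0\,.$$
There are $1+\min(p,q,\ell,n_0)\geq2$ of them. For each pair, put
$\alpha'=h^0-p'$ and $\beta'=h^1-q'$. Then $\alpha'\geq\alpha$,
$\beta'\geq\beta$ and $\alpha'+\beta'=k$.

Form $e'\geq f$ by balancing the first $\beta'$ entries of $f$, and
separately the last $\alpha'$. Over the last block, the sum of the
$f_j+1$ is $h^0\geq\alpha'$, so the balanced entries are greater than
$-1$. Likewise those of the first block are less than $-1$. Thus $e'$
has the same $h^0$ and $h^1$ as $f$, and its invariants are $p'$, $q'$
and $0$. As in the proof of Theorem \ref{singW}, the scheme $W^r_d(C)$
is smooth of codimension $u(e')$ at the points of type $e'$. These
points are dense in $W^{e'}(C)$. So a component of $W^{e'}(C)$ through
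$L$ is a component of $W^r_d(C)$. Different pairs give different
generic types, and hence different components.
\end{proof}

\end{document}
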